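\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\cB{\mathcal{B}}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title[Szemer\'edi's theorem in non-abelian groups]{On Szemer\'edi's theorem in non-abelian compact groups, and removal results for product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11B30, 22C05; Secondary 05C65, 05D10, 60C05}
\keywords{Szemer\'edi's theorem, removal results, compact groups, product measures, same-set hitting}

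\begin{abstract}
Let $H$ be a finite group or a compact connected Lie group. We prove that every subset of $H^n$ of measure $\alpha$ contains a proportion at least $c(\alpha,k,H)>0$ of all progressions $x,xg,\ldots,xg^{k-1}$, for every $k$ and uniformly in $n$. For finite $H$, the difference $g$ may be drawn from any product distribution of full support. For $k=3$ we obtain one constant valid for all compact connected groups, while for $k\geq 4$ no constant is valid for all finite groups. The positive results come from a comparison principle for product measures, which extends the qualitative form of the Frankl--R\"odl theorem from pairs to hypergraphs. This principle also solves the same-set hitting problem of H\k{a}z{\l}a, Holenstein and Mossel, in any number of steps, for all distributions whose support is a subgroup of a power of a finite abelian group.
\end{abstract}

\maketitle

\section{Introduction}

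We are interested here in how many configurations of a given shape a dense subset of a group must contain, when the group is not abelian or when the configurations are not counted with equal weights. Compact groups are taken to be Hausdorff, and $\mu_G$ denotes the Haar probability on $G$. For a measurable set $A\subset G$ we put
\[
\Lambda_k(A)=\int_G\int_G 1_A(x)\,1_A(xg)\cdots 1_A(xg^{k-1})\ud\mu_G(x)\ud\mu_G(g).
\]
In the abelian case, Candela, Szegedy and Vena deduced the following form of Szemer\'edi's theorem \cite{Sze} from a removal lemma for measurable hypergraphs.

\begin{theorem}[{\cite[Theorem 1.4]{CSV}}]\label{thm:CSV}
For any $k$ and $\alpha>0$ there exists $c>0$ such that $\Lambda_k(A)\geq c$ for every compact abelian group $G$ and every measurable $A\subset G$ with $\mu_G(A)\geq\alpha$.
\end{theorem}

Their paper closes by asking for non-commutative extensions of its results. If a single non-trivial progression is all that is wanted, then in a finite group it is enough to look in the cosets of one large abelian or nilpotent subgroup; see \cite{Sab} for the best bounds obtained in this way. Counting is a different matter. The known results concern mainly three-term progressions in quasirandom groups \cite{Tao,Pel,BHR}, and Tao points out in \cite{Tao} that the Cauchy--Schwarz arguments used there do not seem to reach $k=4$.

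Nor can one simply average Theorem \ref{thm:CSV} over abelian subgroups. Consider $Q_8^n$, where $Q_8$ is the quaternion group. A random element has on average a quarter of its coordinates central, whereas for a random element of any abelian subgroup this proportion is at least a half. The progressions supplied by Theorem \ref{thm:CSV} may therefore all have atypical differences.

Our main result overcomes this difficulty, and does so for multidimensional configurations as well. For $x\in G^d$, $g\in G$ and $v\in\Z^d$, we write $xg^v=(x_1g^{v_1},\ldots,x_dg^{v_d})$. Given a finite set $F\subset\Z^d$, a probability measure $\nu$ on $G$ and a set $A\subset G^d$, let
\[
\Lambda_{F,\nu}(A)=\int_G\int_{G^d}\;\prod_{v\in F}1_A(xg^v)\ud\mu_{G^d}(x)\ud\nu(g).
\]
For $F=\{0,1,\ldots,k-1\}$ we write $\Lambda_{k,\nu}$. The \emph{simple rank} of a compact connected group is the supremum of the ranks of the simple Lie groups among its quotients (and $0$ if there are none). It is finite for every power, finite or infinite, of a compact connected Lie group.

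\begin{theorem}\label{thm:main}
Let $F\subset\Z^d$ have $m\geq2$ elements, let $G$ be a compact group, and let $A\subset G^d$ be measurable with $\mu_{G^d}(A)\geq\alpha>0$.
\begin{enumerate}[\upshape (i)]
\item Suppose that $G=H_1\times\cdots\times H_n$ and $\nu=\nu_1\otimes\cdots\otimes\nu_n$, where each $H_i$ is finite and $\nu_i$ gives mass at least $s>0$ to every element of $H_i$. Then $\Lambda_{F,\nu}(A)\geq c(\alpha,m,s)>0$.
\item If $G$ is connected, of simple rank at most $r$, then $\Lambda_{F,\mu_G}(A)\geq c(\alpha,m,r)>0$.
\item If $G$ is connected and $d=1$, then $\Lambda_3(A)\geq c(\alpha)>0$.
\end{enumerate}
\end{theorem}

In particular, Theorem \ref{thm:CSV} holds uniformly in $n$ for the groups $H^n$, where $H$ is any finite group or compact connected Lie group. To our knowledge this is new for $k\geq4$, even for $S_3^n$ or $\mathrm{SU}(2)^n$. Part (i) seems to be new for $k\geq 4$ also in $\F_p^n$. There it shows, for instance, that for any fixed $\theta\in(0,1)$ a dense set contains a $k$-term progression whose difference has $\theta n+O(\sqrt n)$ zero coordinates.

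Some hypothesis on $G$ is needed in Theorem \ref{thm:main}, as the following example shows.

\begin{theorem}\label{thm:counter}
For every $\epsilon>0$ there exist a finite metabelian group $G$ of exponent dividing $4$, and a set $A\subset G$ with $\mu_G(A)\geq 1/2$, such that $\Lambda_4(A)\leq\epsilon$.
\end{theorem}

Part (i) of Theorem \ref{thm:main} belongs to a wider problem about product measures. Let $\Sigma$ be a finite set and let $\lambda$ be a probability measure on $\Sigma^m$. We view $\lambda^{\otimes n}$ as a measure on $(\Sigma^n)^m$. Suppose that all marginals of $\lambda$ are equal to $\nu$. Then $\lambda$ is said to be \emph{same-set hitting} if for every $\alpha>0$ there is $c>0$ such that, for all $n$ and all $A\subset\Sigma^n$,
\[
\nu^{\otimes n}(A)\geq\alpha\quad\Longrightarrow\quad\lambda^{\otimes n}(A^m)\geq c.
\]
H\k{a}z{\l}a, Holenstein and Mossel \cite{HHM} raised the problem of whether this holds whenever the support of $\lambda$ contains the diagonal. They proved it for $m=2$, and for larger $m$ when the maximal correlation between each coordinate and the remaining ones is less than $1$. The latter condition excludes progressions. Recently Bhangale, Khot, Liu and Minzer \cite{BKLM} treated the case $m=3$ when the support has no embedding into $\Z$. This covers three-term progressions in $\F_p^n$ with differences in $\{0,1,2\}^n$. Their proof relies on inverse theorems which are specific to $m=3$.

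Our approach works for all $m$. A \emph{box} in a set $T\subset\Sigma^m$ is a map $\beta:\{0,1\}^m\to T$ such that, for each $j$, the $j$-th coordinate of $\beta(z)$ does not depend on $z_j$. We write $\cB(T)$ for the real span of the signed measures
\[
\partial\beta=\sum_{z\in\{0,1\}^m}(-1)^{z_1+\cdots+z_m}\,\delta_{\beta(z)},
\]
where $\beta$ ranges over the boxes in $T$. All marginals of these signed measures are zero.

\begin{theorem}[Comparison of product measures]\label{thm:compare}
Let $\lambda,\lambda'$ be probability measures on $\Sigma^m$ with the same support $T$, and suppose that $\lambda-\lambda'\in\cB(T)$. For any $\alpha>0$ there exists $c>0$ such that, for all $n$ and all $A_1,\ldots,A_m\subset\Sigma^n$,
\[
\lambda'^{\otimes n}(A_1\times\cdots\times A_m)\geq\alpha\quad\Longrightarrow\quad\lambda^{\otimes n}(A_1\times\cdots\times A_m)\geq c.
\]
\end{theorem}

The measures $\lambda^{\otimes n}$ and $\lambda'^{\otimes n}$ become mutually singular as $n\to\infty$ (unless $\lambda=\lambda'$), and yet they have the same negligible product sets. For $m=2$ and $T=\Sigma^2$ this is the qualitative content of reverse hypercontractivity \cite{MOS}, and a weak form of the forbidden-intersection theorem of Frankl and R\"odl \cite{FR}.

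Let $\Delta_\nu$ denote the image of $\nu$ under the diagonal map $\Sigma\to\Sigma^m$.

\begin{theorem}\label{thm:hitting}
Let $\lambda$ be a probability measure on $\Sigma^m$ with support $T$ and with all marginals equal to $\nu$. If $\lambda-\Delta_\nu\in\cB(T)$, then $\lambda$ is same-set hitting.
\end{theorem}

These two theorems have the following arithmetic consequences.

\begin{corollary}\label{cor:arith}
Let $\Gamma$ be a finite abelian group.
\begin{enumerate}[\upshape (i)]
\item A probability measure on $\Gamma^m$ with equal marginals is same-set hitting if its support is a subgroup containing the diagonal.
\item Let $k\geq 2$, and let $\nu$ be a probability measure on $\Gamma$ whose support $S$ contains $0$ and satisfies $|S|\geq(1-4^{-k})|\Gamma|$. Then every $A\subset\Gamma^n$ of density at least $\alpha>0$ satisfies $\Lambda_{k,\nu^{\otimes n}}(A)\geq c(\alpha,k,\nu)>0$.
\item Let $M\in\Z^{r\times m}$ have coprime $r\times r$ minors, and let $\lambda$ be a probability measure with support $\ker_\Gamma M$ and with the same marginals as $\mu_{\ker_\Gamma M}$. For any $\epsilon>0$ there exists $\delta>0$ such that the following holds for all $n$. If $\lambda^{\otimes n}(A_1\times\cdots\times A_m)\leq\delta$, then all solutions of $Mx=0$ in $A_1\times\cdots\times A_m$ can be eliminated by removing at most $\epsilon|\Gamma|^n$ elements from each $A_j$.
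\end{enumerate}
\end{corollary}

For three-term progressions in $\F_p^n$ with a fully supported distribution of differences, the method also gives a polynomial bound (Proposition \ref{prop:poly}), whereas the argument in \cite{BKLM} gives at best a bound of inverse tower type.

Let us describe the idea behind these results. A removal lemma eliminates \emph{all} configurations of a given kind, at the cost of sets which are small for the marginal measures. Hence, if a product set is negligible for the uniform measure on configurations, it is negligible for every measure on configurations with the same marginals. The measure that interests us is not uniform, but it contains a small multiple of a uniform measure, and this part can be traded for any other with the same marginals. We call such a trade an \emph{exchange}. One exchange alters the measure only slightly. However, exchanges performed in all $n$ coordinates at once constitute a single exchange. So if $r$ exchanges lead from a measure $\lambda$ to the diagonal, then $r$ exchanges also suffice for $\lambda^{\otimes n}$, however large $n$ is. Splitting off a uniform part of a product measure is a familiar device, being the basis of the random restrictions in the line of work leading to \cite{BKLM}. We are not aware of its having been iterated in combination with a removal lemma.

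Exchanges are introduced in Section \ref{sec:exchange}. In Section \ref{sec:finite} we prove Theorems \ref{thm:compare} and \ref{thm:hitting} and Corollary \ref{cor:arith}. Theorem \ref{thm:main} is proved in Section \ref{sec:groups}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}. Section \ref{sec:remarks} lists the cases that we have not settled.

\section{An exchange principle for measures on product spaces}\label{sec:exchange}

Throughout this section $m\geq2$, and $X=X_1\times\cdots\times X_m$ is a product of compact metric spaces. By a \emph{product set} we mean a set $A_1\times\cdots\times A_m$ with each $A_j\subset X_j$ Borel.

We use the hypergraph removal lemma \cite{Gow,NRS,RS} in the version for arbitrary probability spaces given in \cite[Lemma 2.4]{CSV}. The case that we need, with $m+1$ vertex classes and edges of size $m$, reads as follows.

\begin{lemma}\label{lem:removal}
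For any $\epsilon>0$ there exists $\delta_m(\epsilon)>0$ such that the following holds. Let $(V,\mu)$ be a product of probability spaces $V_0,V_1,\ldots,V_m$. For $j\in[m]$ let $E_j\subset V$ be a measurable set which does not depend on the coordinate $v_j$, and suppose that $\mu(E_1\cap\cdots\cap E_m)\leq\delta_m(\epsilon)$. Then there are measurable sets $R_j\subset V$, with $R_j$ not depending on $v_j$ and $\mu(R_j)\leq\epsilon$, such that $E_1\cap\cdots\cap E_m\subset R_1\cup\cdots\cup R_m$.
\end{lemma}

\begin{defn}[Elementary pair]\label{defn:pair}
A pair $(\lambda,\rho)$ of Borel probability measures on $X$ is \emph{elementary} if there exist a product $(V,\mu)$ of probability spaces $V_0,\ldots,V_m$, a measurable map $\phi=(\phi_1,\ldots,\phi_m):V\to X$ and a probability measure $\pi$ on $V$ with the following properties.
\begin{enumerate}[(i)]
\item For each $j\in[m]$, the map $\phi_j$ does not depend on $v_j$.
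\item For each $j\in[m]$, the measures $\pi$ and $\mu$ have the same marginal on $\prod_{i\neq j}V_i$.
\item $\lambda=\phi_*\mu$ and $\rho=\phi_*\pi$.
\end{enumerate}
\end{defn}

\begin{defn}[Exchange]\label{defn:exchange}
We write $\lambda\to\lambda'$, and call this an \emph{exchange}, if there exist a probability space $(\Omega,\tau)$ and a measurable family of elementary pairs $(\lambda_\omega,\rho_\omega)_{\omega\in\Omega}$ such that $\lambda=\int\lambda_\omega\ud\tau(\omega)$ and $\lambda'=\int\rho_\omega\ud\tau(\omega)$. We write $\lambda\to^r\lambda'$ if a chain of $r$ exchanges leads from $\lambda$ to $\lambda'$.
\end{defn}

Every pair $(\lambda,\lambda)$ is elementary: take $V_0=(X,\lambda)$ and let the other $V_i$ be points. Thus an exchange may leave any part of a measure untouched, and $\lambda\to^r\lambda'$ implies $\lambda\to^{r+1}\lambda'$.

Two properties of this notion will be used. The first is that exchanges preserve negligible product sets.

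\begin{proposition}\label{prop:transfer}
For any $m,r$ and $\alpha>0$ there exists $c=c(\alpha,m,r)>0$ such that, whenever $\lambda\to^r\lambda'$ and $\Pi$ is a product set with $\lambda'(\Pi)\geq\alpha$, we have $\lambda(\Pi)\geq c$.
\end{proposition}

\begin{proof}
Write $\Pi=A_1\times\cdots\times A_m$ and let $\epsilon>0$. We claim that every elementary pair $(\lambda,\rho)$ satisfies
\begin{equation}\label{eq:linear}
\rho(\Pi)\leq m\epsilon+\lambda(\Pi)/\delta_m(\epsilon).
\end{equation}
This is trivial if $\lambda(\Pi)>\delta_m(\epsilon)$. Otherwise, we apply Lemma \ref{lem:removal} to the sets $E_j=\phi_j^{-1}(A_j)$, whose intersection is $\phi^{-1}(\Pi)$. Since $R_j$ does not depend on $v_j$, condition (ii) gives $\pi(R_j)=\mu(R_j)\leq\epsilon$. Hence $\rho(\Pi)\leq\sum_j\pi(R_j)\leq m\epsilon$, and the claim follows.

Inequality \eqref{eq:linear} is preserved by integration, so it holds for every exchange $\lambda\to\rho$. Taking $\epsilon=\alpha/(2m)$, we obtain the case $r=1$, with $c=\frac{\alpha}{2}\,\delta_m(\frac{\alpha}{2m})$. The general case follows by iteration.
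\end{proof}

The second property is that the length of a chain does not grow under products.

\begin{lemma}\label{lem:tensor}
For $l\in[n]$, let $\lambda_l\to^r\lambda_l'$ on $X_1^{(l)}\times\cdots\times X_m^{(l)}$. Then $\bigotimes_l\lambda_l\to^r\bigotimes_l\lambda'_l$ on $X_1\times\cdots\times X_m$, where $X_j=\prod_lX_j^{(l)}$.
\end{lemma}

\begin{proof}
A product of elementary pairs is elementary. Indeed, take $V_i=\prod_lV_i^{(l)}$ and $\pi=\bigotimes_l\pi^{(l)}$, and let $\phi$ act coordinatewise. Taking the product of the spaces $\Omega^{(l)}$, we see that a product of exchanges is an exchange. We apply this to each of the $r$ steps.
\end{proof}

Abelian groups give rise to elementary pairs, as follows. The passage from a subgroup to a hypergraph used here is in the spirit of the hypergraph representations of \cite{CSV}.

\begin{lemma}\label{lem:subgroup}
Let $Y_1,\ldots,Y_m$ be compact metrizable abelian groups, let $L$ be a closed subgroup of $Y_1\times\cdots\times Y_m$, and let $\rho$ be a probability measure on $L$ with the same $m$ marginals as $\mu_L$. Let $\psi_j:Y_j\to X_j$ be Borel maps, and let $\psi=\psi_1\times\cdots\times\psi_m$. Then $(\psi_*\mu_L,\psi_*\rho)$ is elementary.
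\end{lemma}

\begin{proof}
Let $p_j:L\to Y_j$ be the $j$-th projection and let $N_j$ be its kernel. We first note that $\rho*\mu_{N_j}=\mu_L$. Indeed, a character of $L$ which is non-trivial on $N_j$ has integral $0$ against both measures. Any other character factors through $p_j$, so it has the same integral against $\rho$ and $\mu_L$.

Take $V_0=L$ and $V_j=N_j$, with their Haar probabilities, and let $\phi(v)=\psi(v_0+\cdots+v_m)$. Then $\phi_j$ does not depend on $v_j$, and $\phi_*\mu=\psi_*\mu_L$. Let $w,v_1,\ldots,v_m$ be independent, with laws $\rho,\mu_{N_1},\ldots,\mu_{N_m}$, and let $\pi$ be the law of $(w-v_1-\cdots-v_m,v_1,\ldots,v_m)$. Then $\phi_*\pi=\psi_*\rho$. Finally, $w-v_j$ has law $\mu_L$ and is independent of $(v_i)_{i\in[m]\setminus\{j\}}$. So the first coordinate under $\pi$ also has these two properties, which is condition (ii).
\end{proof}

\section{Product measures on finite alphabets}\label{sec:finite}

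\begin{proof}[Proof of Theorem \ref{thm:compare}]
By Lemma \ref{lem:tensor} and Proposition \ref{prop:transfer}, it suffices to show that $\lambda\to^r\lambda'$ for some $r$.

For a box $\beta$ in $T$, let $\lambda_\beta$ be the image under $\beta$ of the uniform measure on $\{0,1\}^m$, and let $\rho_\beta$ be the image of the uniform measure on the vectors of even weight. Any $m-1$ coordinates of a random vector of even weight are uniform and independent, so $(\lambda_\beta,\rho_\beta)$ is elementary. Moreover $\rho_\beta-\lambda_\beta=2^{-m}\partial\beta$.

Replacing $z_1$ with $1-z_1$ in a box changes the sign of $\partial\beta$. We can therefore write $\lambda'-\lambda=\sum_la_l(\rho_{\beta_l}-\lambda_{\beta_l})$, a finite sum with all $a_l\geq0$. Let $s>0$ be the least mass given to a point of $T$ by $\lambda$ or $\lambda'$, and let $r$ be a positive integer with $\sum_la_l\leq rs$. For $0\leq t\leq r$, the measure $\lambda_t=\lambda+\frac tr(\lambda'-\lambda)$ gives mass at least $s$ to each point of $T$. The measure $\kappa=\frac1r\sum_la_l\lambda_{\beta_l}$ is supported in $T$ and has total mass at most $s$, so $\kappa\leq\lambda_t$. Hence for $t<r$ we have
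\[
\lambda_t=(\lambda_t-\kappa)+\frac1r\sum_la_l\lambda_{\beta_l}\;\;\to\;\;(\lambda_t-\kappa)+\frac1r\sum_la_l\rho_{\beta_l}=\lambda_{t+1}.\qedhere
\]
\end{proof}

The measure $\Delta_\nu$ has smaller support than $\lambda$, so Theorem \ref{thm:compare} does not apply to it. We get around this with the density Hales--Jewett theorem \cite{FK}. It states that for any $m$ and $\alpha>0$ there is $N$ such that every subset of $[m]^N$ of density at least $\alpha$ contains a combinatorial line.

\begin{proof}[Proof of Theorem \ref{thm:hitting}]
Take $N$ as above for the density $\alpha/2$. For $q\in[N]$ let $\lambda_q=(1-\frac qN)\Delta_\nu+\frac qN\lambda$. The hypothesis implies that $\Delta_\nu$ is supported in $T$. Hence $\lambda_q$ has support $T$, and $\lambda-\lambda_q\in\cB(T)$.

Let $A\subset\Sigma^n$ satisfy $\nu^{\otimes n}(A)\geq\alpha$. For each $i\in[n]$ choose a uniform index $b(i)\in[N]$ and a tuple $(\xi_i(1),\ldots,\xi_i(m))$ with law $\lambda$, all choices being independent. To a word $w\in[m]^N$ we associate the point $x(w)\in\Sigma^n$ whose $i$-th coordinate is $\xi_i(w_{b(i)})$. Each $x(w)$ has law $\nu^{\otimes n}$. So, with probability at least $\alpha/2$, the set $\{w:x(w)\in A\}$ has density at least $\alpha/2$ and thus contains a line.

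There are at most $(m+1)^N$ lines, so for some fixed line $w^1,\ldots,w^m$ the points $x(w^1),\ldots,x(w^m)$ all lie in $A$ with probability at least $\frac\alpha2(m+1)^{-N}$. If this line has $q$ wildcard positions, then the joint law of these points is $\lambda_q^{\otimes n}$. We conclude by applying Theorem \ref{thm:compare} with $\lambda'=\lambda_q$, and taking the least of the $N$ possible constants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arith}]
We first show that if $T$ is a subgroup of $\Gamma^m$, then $\cB(T)$ contains every signed measure on $T$ with zero marginals. By duality, it suffices to show that a function $f:T\to\R$ annihilating $\cB(T)$ is a sum of functions of single coordinates. Let $N_j$ be the kernel of the $j$-th projection on $T$. For $w\in T$ and $u_j\in N_j$, the map $z\mapsto w+\sum_jz_ju_j$ is a box. Hence
\[
\widehat f(\chi)\prod_{j\in[m]}(1-\chi(u_j))=0
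\]
for every character $\chi$ of $T$ and all $u_j\in N_j$. So each $\chi$ with $\widehat f(\chi)\neq0$ is trivial on some $N_j$, and is then a function of the $j$-th coordinate, as required.

Part (i) now follows from Theorem \ref{thm:hitting}. For part (iii), Theorem \ref{thm:compare} with $\lambda'=\mu_{\ker_\Gamma M}$ reduces the statement to the case in which $\lambda$ is uniform. That case is the arithmetic removal lemma \cite[Theorem 1.3]{CSV} for the group $\Gamma^n$, due for finite groups to Kr\'al', Serra and Vena \cite{KSV}.

We turn to part (ii). For a signed measure $\sigma$ on $\Gamma$, let $P(\sigma)$ be the image of $\mu_\Gamma\otimes\sigma$ under $(x,a)\mapsto(x+ja)_{0\leq j<k}$, and let $T$ be the support of $P(\nu)$. By Theorem \ref{thm:hitting} it suffices to show that $P(\nu-\delta_0)\in\cB(T)$.

Suppose that $b\in\Gamma$ and $u=(u_0,\ldots,u_{k-1})\in\Gamma^k$ are such that $b+z\cdot u\in S$ for all $z\in\{0,1\}^k$. Then for each $x\in\Gamma$ the map
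\[
z\mapsto\Big(x+jb+\sum_{i=0}^{k-1}(j-i)z_iu_i\Big)_{0\leq j<k}
\]
is a box in $T$, the progression indexed by $z$ having difference $b+z\cdot u$. Averaging over $x$, we find that $P(\sigma_{b,u})\in\cB(T)$, where $\sigma_{b,u}=\sum_z(-1)^{|z|}\delta_{b+z\cdot u}$. It is therefore enough to show that every $f:S\to\R$ annihilating all these $\sigma_{b,u}$ is constant.

If $f$ is not constant, we rescale it to have minimum $0$ and maximum $1$, and extend it by $0$ to $\Gamma$. Fix $b\in S$, let $u\in\Gamma^k$ be uniform, and put $D(u)=\sum_z(-1)^{|z|}f(b+z\cdot u)$. For $z\neq0$ the point $b+z\cdot u$ is uniform, so $\E\, D=f(b)-\E_\Gamma f$. On the other hand $|D|\leq2^{k-1}$, and $D$ vanishes outside an event of probability at most $(2^k-1)4^{-k}$. Hence $|f(b)-\E_\Gamma f|<1/2$ for every $b\in S$, contradicting the normalization.
\end{proof}

\section{Configurations in products of compact groups}\label{sec:groups}

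For configurations $(xg^v)_{v\in F}$, exchanges can be described in terms of the law of $g$ alone. In the following definition $G$ is a compact metrizable group with identity $e$, and $b\rho$ denotes the left translate of a measure $\rho$ by $b$.

\begin{defn}[Depth]\label{defn:depth}
For probability measures $\nu,\nu'$ on $G$, we write $\nu\rightsquigarrow\nu'$ if
\[
\nu=\int b_\omega\,\mu_{K_\omega}\ud\tau(\omega),\qquad\nu'=\int b_\omega\,\rho_\omega\ud\tau(\omega),
\]
where $(\Omega,\tau)$ is a probability space, $K_\omega$ is a closed abelian subgroup of $G$, the element $b_\omega$ centralizes $K_\omega$, the probability measure $\rho_\omega$ is supported in $K_\omega$, and $b_\omega,\mu_{K_\omega},\rho_\omega$ are measurable in $\omega$. The \emph{depth} of $\nu$ is the least $r$ such that $r$ steps of this kind lead from $\nu$ to $\delta_e$.
\end{defn}

By using the trivial subgroup, a step may leave any part of $\nu$ untouched. A product of steps in the factors of a finite direct product is a step in the product. Hence
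\begin{equation}\label{eq:depth}
\operatorname{depth}(\nu_1\otimes\cdots\otimes\nu_n)\leq\max_i\operatorname{depth}(\nu_i).
\end{equation}
The Haar probability on an abelian group has depth at most $1$.

\begin{proposition}\label{prop:depth}
Let $F\subset\Z^d$ have $m\geq2$ elements and let $A\subset G^d$ be Borel. If $r$ steps lead from $\nu$ to $\nu'$, and $\Lambda_{F,\nu'}(A)\geq\alpha>0$, then $\Lambda_{F,\nu}(A)\geq c(\alpha,m,r)>0$. In particular, this bound holds if $\nu$ has depth at most $r$ and $\mu_{G^d}(A)\geq\alpha$.
\end{proposition}

\begin{proof}
Let $P(\nu)$ be the law of $(xg^v)_{v\in F}$, where $x$ and $g$ are independent with laws $\mu_{G^d}$ and $\nu$. Then $\Lambda_{F,\nu}(A)=P(\nu)(A^m)$. By Proposition \ref{prop:transfer}, it suffices to show that $\nu\rightsquigarrow\nu'$ implies $P(\nu)\to P(\nu')$.

Let $b,K,\rho$ be as in Definition \ref{defn:depth}, and consider the closed subgroup
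\[
L=\{(yu^v)_{v\in F}:y\in K^d,\ u\in K\}\leq(K^d)^F.
\]
Choose $y$ with law $\mu_{K^d}$, and choose $u$ independently. If $u$ has law $\mu_K$, then $(yu^v)_{v\in F}$ has law $\mu_L$. If $u$ has law $\rho$, we obtain a measure $\tilde\rho$ on $L$. All marginals of both measures are equal to $\mu_{K^d}$.

For $x\in G^d$ define $\psi^x\big((y_v)_{v\in F}\big)=(xb^vy_v)_{v\in F}$. By Lemma \ref{lem:subgroup}, the pair $(\psi^x_*\mu_L,\psi^x_*\tilde\rho)$ is elementary. Since $b$ centralizes $K$, we have $xb^vyu^v=(xy)(bu)^v$. Therefore
\[
P(b\mu_K)=\int\psi^x_*\mu_L\ud\mu_{G^d}(x),\qquad P(b\rho)=\int\psi^x_*\tilde\rho\ud\mu_{G^d}(x).
\]
Integrating over $\omega$ as well gives the required exchange. The last assertion holds because $\Lambda_{F,\delta_e}(A)=\mu_{G^d}(A)$.
\end{proof}

It remains to bound the depth in a single factor.

\subsection{Finite groups}

\begin{lemma}\label{lem:finite}
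If a probability measure $\nu$ on a finite group $H$ gives mass at least $s>0$ to every element, then its depth is at most $\lceil2/s^2\rceil+1$.
\end{lemma}

\begin{proof}
Let $\nu^*=\E_{h\in H}\,\mu_{\langle h\rangle}$. Then $\nu^*\rightsquigarrow\delta_e$. Since $|H|\leq1/s$, both $\nu$ and $\nu^*$ give mass at least $s^2$ to every element. Put $r=\lceil2/s^2\rceil$ and $\nu_t=\nu+\frac tr(\nu^*-\nu)$. We show that $\nu_t\rightsquigarrow\nu_{t+1}$ for $0\leq t<r$.

We have $\nu^*-\nu=\sum_{h\neq e}a_h(\delta_h-\delta_e)$, where $a_h=\nu^*(h)-\nu(h)$, and $\sum_h|a_h|\leq2$. The measure
\[
\kappa=\frac1r\sum_{h\neq e}|a_h|\,|\langle h\rangle|\;\mu_{\langle h\rangle}
\]
gives mass at most $2/r\leq s^2$ to each element, so $\kappa\leq\nu_t$. We leave $\nu_t-\kappa$ untouched, and in $\kappa$ we replace each $\mu_{\langle h\rangle}$ with
\[
\mu_{\langle h\rangle}+\operatorname{sgn}(a_h)\,\frac{\delta_h-\delta_e}{|\langle h\rangle|},
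\]
which is a probability measure on $\langle h\rangle$. The result is $\nu_{t+1}$.
\end{proof}

Part (i) of Theorem \ref{thm:main} follows from Lemma \ref{lem:finite}, inequality \eqref{eq:depth} and Proposition \ref{prop:depth}.

When a polynomial removal lemma is available, the same chain of steps gives a polynomial bound.

\begin{proposition}\label{prop:poly}
Let $p$ be an odd prime and let $\nu$ be a probability measure of full support on $\F_p$. There is $C=C(\nu)$ such that, for all $n$, every $A\subset\F_p^n$ of density $\alpha$ satisfies $\Lambda_{3,\nu^{\otimes n}}(A)\geq\alpha^C$.
\end{proposition}

\begin{proof}
Fox and Lov\'asz \cite{FL} proved that there are $c_p,C_p>0$ such that the following holds for any $\F_p$-vector space $K$ of finite dimension and any $0<\epsilon<1$. If three subsets of $K$ contain fewer than $c_p\epsilon^{C_p}|K|^2$ solutions of $y_0+y_1+y_2=0$, then removing at most $\epsilon|K|$ elements from each leaves no solution. Let $A_0,A_1,A_2\subset K$, and apply this to $A_0,-2A_1,A_2$. For any probability measure $\rho$ on $K$, it follows that
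\[
\E_{y\in K,\,u\sim\rho}\prod_{j=0}^21_{A_j}(y+ju)\;\leq\;B\,\Big(\E_{y,u\in K}\prod_{j=0}^21_{A_j}(y+ju)\Big)^\theta,
\]
where $B>0$ and $0<\theta\leq1$ depend only on $p$.

Now consider a step $\sigma\rightsquigarrow\sigma'$ in $\F_p^n$. We use this inequality with $K=K_\omega$ and $A_j=(A-x-jb_\omega)\cap K$, and average over $x$ and $\omega$. By Jensen's inequality, $\Lambda_{3,\sigma'}(A)\leq B\Lambda_{3,\sigma}(A)^\theta$. As $\nu^{\otimes n}$ has depth at most some $r=r(\nu)$, we obtain $\alpha\leq B'\Lambda_{3,\nu^{\otimes n}}(A)^{\theta^r}$, with $B'$ independent of $n$ and $A$. Applying this to $A^N\subset\F_p^{nN}$, taking $N$-th roots and letting $N\to\infty$ removes the factor $B'$.
\end{proof}

\subsection{Connected Lie groups}

Weyl's integration formula reduces the problem to a measure on a torus. Its density vanishes at the identity, so it does not contain any multiple of the Haar measure. We first remove the zeros of the density, by moving mass towards them along cosets of finite subgroups.

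Let $T$ be a torus, written additively, and let $\Phi$ be a finite non-empty set of non-trivial characters $T\to\R/\Z$. We put $d(t)=\min_{\chi\in\Phi}\|\chi(t)\|$, where $\|\cdot\|$ is the distance to $0$ in $\R/\Z$. We say that a probability density $w$ on $T$ has \emph{order} $E$ if it is bounded and there is $c>0$ such that $w\geq c\,d^E$ almost everywhere.

\begin{lemma}\label{lem:order}
If $w$ has order $E\geq1/2$, then $w\mu_T\rightsquigarrow w'\mu_T$ for some density $w'$ of order $E-1/2$.
\end{lemma}

\begin{proof}
Let $K\leq T$ be finite, let $v\geq0$ be a bounded Borel function, and let $u(t)=\E_{y\in K}v(t+y)$. Then
\[
u\mu_T=\int(b+\mu_K)\,u(b)\ud\mu_T(b),\qquad v\mu_T=\int(b+\rho_b)\,u(b)\ud\mu_T(b),
\]
where $\rho_b(y)=v(b+y)/(|K|u(b))$ for $y\in K$ and $u(b)>0$. Consequently, given countably many such triples $(K,v,u)$ with $\sum u\leq w$, we have
\begin{equation}\label{eq:step}
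w\mu_T\;\rightsquigarrow\;\Big(w-\sum u+\sum v\Big)\mu_T.
\end{equation}

Choose a continuous homomorphism $\gamma:\R/\Z\to T$ such that for each $\chi\in\Phi$ we have $\chi(\gamma(\theta))=n_\chi\theta$ with $n_\chi\neq0$. Let $R=|\Phi|+1$, and fix primes $p_1<\cdots<p_R$ dividing none of the integers $n_\chi$. For $l\geq1$ put $\epsilon_l=2^{-l}$. Let $q_{l,i}$ be the largest power of $p_i$ (possibly $1$) not exceeding $\max(1,\frac12\epsilon_l^{-1/2})$, so that
\begin{equation}\label{eq:q}
\frac{\epsilon_l^{-1/2}}{2p_R}\leq q_{l,i}\leq\epsilon_l^{-1/2}.
\end{equation}
The group $K_{l,i}=\gamma(q_{l,i}^{-1}\Z/\Z)$ has order $q_{l,i}$, and every $\chi\in\Phi$ is injective on it. Let
\[
D_l=\{t:\epsilon_l/2<d(t)\leq\epsilon_l\},\qquad S_{l,i}=\{t\in D_l:d(t+y)>\epsilon_l\text{ for all }y\in K_{l,i}\setminus\{0\}\}.
\]
The sets $D_l$ partition $T$ up to a null set.

We claim that $D_l=\bigcup_iS_{l,i}$. Suppose that $t\in D_l$ lies in no $S_{l,i}$. Then for each $i$ there are $\chi_i\in\Phi$ and a non-zero $y_i\in K_{l,i}$ with $\|\chi_i(t)+\chi_i(y_i)\|\leq\epsilon_l$. In particular $1<q_{l,i}\leq\frac12\epsilon_l^{-1/2}$. As $R>|\Phi|$, we have $\chi_i=\chi_{i'}=\chi$ for some $i\neq i'$, whence $\|\chi(y_i)-\chi(y_{i'})\|\leq2\epsilon_l$. But $\chi(y_i)$ and $\chi(y_{i'})$ are non-zero and have coprime orders, so their distance is at least $1/(q_{l,i}q_{l,i'})\geq4\epsilon_l$. This contradiction proves the claim.

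For a small $\eta>0$, let $v_{l,i}=\eta\,\epsilon_l^E\,q_{l,i}\,1_{S_{l,i}}$. Each coset of $K_{l,i}$ meets $S_{l,i}$ at most once, so the average of $v_{l,i}$ over $K_{l,i}$ is $u_{l,i}=\eta\,\epsilon_l^E\,1_{S_{l,i}+K_{l,i}}$. On $S_{l,i}+K_{l,i}$ we have $d>\epsilon_l/2$. Therefore
\[
\sum_{l,i}u_{l,i}(t)\leq\eta R\sum_{l:\,\epsilon_l<2d(t)}\epsilon_l^E\leq\frac{\eta R\,2^E}{1-2^{-E}}\;d(t)^E,
\]
which is at most $w(t)$ almost everywhere if $\eta$ is small enough. We may thus apply \eqref{eq:step}. By the claim and \eqref{eq:q}, for $t\in D_l$ we have
\[
\frac{\eta}{2p_R}\,d(t)^{E-1/2}\leq\sum_iv_{l,i}(t)\leq\eta R.
\]
Hence the new density has order $E-1/2$.
\end{proof}

\begin{lemma}\label{lem:Lie}
The Haar probability on a compact connected Lie group $H$ has finite depth.
\end{lemma}

\begin{proof}
We may assume that $H$ is not abelian. Let $T$ be a maximal torus, $\Phi$ a system of positive roots and $W$ the Weyl group. By Weyl's integration formula \cite[Chapter IV, (1.11)]{BtD}, the measure $\mu_H$ is the average over $h\in H$ of the conjugates by $h$ of $w\mu_T$, where
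\[
w(t)=|W|^{-1}\prod_{\chi\in\Phi}\big|1-e^{2\pi i\chi(t)}\big|^2.
\]
Conjugating a step in $T$ by $h$ and averaging over $h$ gives a step in $H$. So it suffices to show that $w\mu_T$ has finite depth in $T$.

The density $w$ has order $2|\Phi|$. After $4|\Phi|$ applications of Lemma \ref{lem:order}, we reach a density $w_0$ with $c\leq w_0\leq C$ almost everywhere, where $0<c\leq1$. Take an integer $r\geq C/c$, and let $w_j=w_0+\frac jr(1-w_0)$ for $0\leq j\leq r$. Then $w_j\geq c$. The measure $\rho=\big(1+\frac{1-w_0}{rc}\big)\mu_T$ is a probability measure, and replacing the part $c\mu_T$ of $w_j\mu_T$ with $c\rho$ gives $w_{j+1}\mu_T$. Thus $r$ further steps lead to $\mu_T$, and one more leads to $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (ii) and (iii)]
By Lemma \ref{lem:approx} in the appendix, we may assume that $G$ is a Lie group and that $A$ is Borel, at the cost of halving $\alpha$. Then $G$ is a quotient of a group $T\times S_1\times\cdots\times S_n$, where $T$ is a torus and each $S_i$ is simple and simply connected, of rank at most the simple rank of $G$. Pulling $A$ back changes neither its measure nor the count of configurations, so we may assume that $G$ is this product.

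There are only finitely many possible groups $S_i$ of rank at most $r$. In part (ii), Lemma \ref{lem:Lie} and \eqref{eq:depth} therefore bound the depth of $\mu_G$ in terms of $r$, and Proposition \ref{prop:depth} completes the proof.

For part (iii), choose $D=D(\alpha)$ with $(2/D)^{1/8}\leq\alpha^3/2$. Write $G=G_1\times G_2$, where $G_2$ is the product of the factors $S_i$ of rank at least $D$. As in part (ii), the depth of $\mu_{G_1}$ is bounded in terms of $D$. So a number of steps bounded in terms of $\alpha$ leads from $\mu_G$ to $\nu'=\delta_e\otimes\mu_{G_2}$.

A non-trivial representation of $G_2$ has finite kernel on some $S_i$ of rank at least $D$, so its dimension is at least $D$. For $x\in G_1$ let $A_x=\{y\in G_2:(x,y)\in A\}$. By Lemma \ref{lem:BHR} and convexity,
\[
\Lambda_{3,\nu'}(A)=\int_{G_1}\Lambda_3(A_x)\ud\mu_{G_1}(x)\geq\int_{G_1}\mu_{G_2}(A_x)^3\ud\mu_{G_1}(x)-(2/D)^{1/8}\geq\alpha^3/2.
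\]
Proposition \ref{prop:depth} now gives the result.
\end{proof}

\section{A group with few four-term progressions}\label{sec:counter}

The construction in this section uses an invariant alternating form on a group algebra, with coefficients prescribed by an arbitrary function. We borrow this device from the constructions of varieties of groups without a finite basis by Bryant \cite{Bry} and Kle\u{\i}man \cite{Kle}.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $U=\F_2^n$, and let $V$ be the space of functions $U\to\F_2$. For $a\in U$ and $v\in V$, define $av\in V$ by $(av)(b)=v(a+b)$, and let $\sigma(v)=\sum_bv(b)\in\F_2$. For a set $S\subset U\setminus\{0\}$, consider the quadratic form
\[
Q_S(v)=\sum_{\{b,c\}:\,b+c\in S}v(b)v(c),
\]
where the sum is over unordered pairs. Its polar form is $B_S(v,v')=\sum_{b+c\in S}v(b)v'(c)$, summed over ordered pairs. This form is alternating and $U$-invariant. For $w\in V$ and $a\in U$ we have
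\begin{equation}\label{eq:trace}
B_S(w,aw)=\sum_{b+c+a\in S}w(b)w(c)=1_S(a)\,\sigma(w),
\end{equation}
since the terms with $b\neq c$ cancel in pairs.

Consider the wreath product $V\rtimes U$, with multiplication $(v,b)(w,a)=(av+w,a+b)$. It is metabelian, of exponent dividing $4$. Let $x=(v,b)$, $g=(w,a)$ and $u=aw+w$, so that $au=u$. The first components of $x,xg,xg^2,xg^3$ are $v,\ v',\ v+u,\ v'+u$, where $v'=av+w$. The sum of the values of $Q_S$ at these four points is
\begin{equation}\label{eq:four}
B_S(v,u)+B_S(v',u)=B_S(v+av,u)+B_S(w,u)=1_S(a)\,\sigma(w).
\end{equation}
Here we used that $B_S(av,u)=B_S(v,au)=B_S(v,u)$, and then \eqref{eq:trace}.

Now let $S_i$ be the set of $a\in U$ whose first non-zero coordinate is the $i$-th one, and let
\[
G=\{(v_1,\ldots,v_n,a)\in V^n\rtimes U:\ \sigma(v_i)=a_i\text{ for all }i\in[n]\}.
\]
This is a subgroup, being the kernel of a homomorphism to $\F_2^n$, and it projects onto $U$. Define $f:G\to\F_2$ by $f(v_1,\ldots,v_n,a)=\sum_iQ_{S_i}(v_i)$. By \eqref{eq:four}, if $g\in G$ projects to $a\neq0$, then for every $x\in G$ we have
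\[
f(x)+f(xg)+f(xg^2)+f(xg^3)=\sum_i1_{S_i}(a)\,a_i=1.
\]
So $f$ is not constant on this progression. One of the two level sets of $f$ has measure at least $1/2$, and this set $A$ satisfies $\Lambda_4(A)\leq2^{-n}$.
\end{proof}

In particular, the Haar probabilities of these groups have unbounded depth, and the constant in Theorem \ref{thm:main} (i) must depend on $s$, even when $n=1$ and $\nu$ is uniform.

\section{Remarks}\label{sec:remarks}

Our results leave three natural questions unanswered.

The first is whether the bound on the simple rank can be dropped from Theorem \ref{thm:main} (ii). For $k$-term progressions, the proof of part (iii) shows that it would suffice to extend Lemma \ref{lem:BHR} to length $k$, with an error tending to $0$, for products of simple Lie groups of large rank.

The second is whether $\Lambda_3(A)\geq c(\alpha)$ holds in every compact group. Theorem \ref{thm:counter} shows that this is the only length $k\geq3$ for which such a statement is possible.

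The third is the same-set hitting problem for arbitrary supports containing the diagonal. The hypothesis of Theorem \ref{thm:hitting} is a real restriction. For example, take three-term progressions in $\F_p$, with $p\geq11$ and difference $a\in\{0,1,2\}$. The alternating sum of the integer $a$ over any box is divisible by $p$ and has absolute value at most $8$, so it vanishes. The mean of $a$ therefore cannot be changed by adding elements of $\cB(T)$. Thus Theorem \ref{thm:hitting} does not contain the main result of \cite{BKLM}, and it does not settle the case of differences in $\{0,1\}^n$, which is left open there.

Regarding bounds, the constant in Theorem \ref{thm:main} (i) is obtained by iterating the function $\delta_m$ from the hypergraph removal lemma $O(s^{-2})$ times. Apart from Proposition \ref{prop:poly}, we have made no attempt to improve on this.

\appendix

\section{Two facts about compact groups}

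The first fact is the reduction to Lie groups used in Section \ref{sec:groups}. Its abelian case is in \cite[Appendix A]{CSV}.

\begin{lemma}\label{lem:approx}
Let $G$ be a compact group, let $A\subset G^d$ be measurable, and let $\eta>0$. There exist a Lie quotient $G'$ of $G$ and a Borel set $A'\subset G'^d$ such that $|\mu_{G^d}(A)-\mu_{G'^d}(A')|\leq\eta$, and $|\Lambda_{F,\mu_G}(A)-\Lambda_{F,\mu_{G'}}(A')|\leq|F|\eta$ for every finite $F\subset\Z^d$.
\end{lemma}

\begin{proof}
By the Peter--Weyl theorem, there is a continuous real function $f$ on $G^d$ which factors through $G'^d$, for some Lie quotient $G'$, and satisfies $\|f-1_A\|_1\leq\eta/2$. The set $\{f>1/2\}$ is the preimage of a Borel set $A'$, and it differs from $A$ by a set of measure at most $\eta$. The lemma follows, since each map $(x,g)\mapsto xg^v$ preserves Haar measure.
\end{proof}

The second fact is the mixing theorem of Bhangale, Harsha and Roy \cite{BHR}, whose proof builds on that of Tao \cite{Tao}. It is stated there for finite groups, so we reproduce the argument.

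\begin{lemma}\label{lem:BHR}
Let $G$ be a compact metrizable group whose non-trivial irreducible representations all have dimension at least $D$. Then every Borel set $A\subset G$ satisfies $|\Lambda_3(A)-\mu_G(A)^3|\leq(2/D)^{1/8}$.
\end{lemma}

\begin{proof}
Let $f=1_A-\mu_G(A)$ and $f_b(z)=f(z)f(zb)$. We must bound
\[
\Theta=\E_{x,g}\,f(xg^{-1})1_A(x)1_A(xg).
\]
We apply the Cauchy--Schwarz inequality in $x$, duplicating $g$ as $g$ and $ga$, and put $y=xg$. This gives $\Theta^2\leq\E_{y,a}\big|\E_gf_{ga^{-1}g^{-1}}(yg^{-2})\big|$. We apply the inequality again, duplicating $g$ as $g$ and $hg$, and put $z=yg^{-2}$ and $b=ga^{-1}g^{-1}$. We obtain
\[
\Theta^4\leq\E_{z,b,g,h}\,f_b(z)\,f_{hbh^{-1}}(zgh^{-1}g^{-1}h^{-1})\leq\E_{b,h}\|T_hf_b\|_2,
\]
where $T_h\phi(z)=\E_g\,\phi(zghg^{-1})$. The operator $T_h$ acts on the isotypic component of an irreducible representation $\pi$ as the scalar $\chi_\pi(h)/\dim\pi$, and $\E_h|\chi_\pi(h)|^2=1$. Hence $\E_h\|T_hf_b\|_2^2\leq(\E f_b)^2+D^{-2}$. Finally, since $f$ has mean zero, Plancherel's theorem gives
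\[
\E_b(\E f_b)^2\leq\sum_{\pi\neq1}\dim\pi\,\|\widehat f(\pi)\|_{\mathrm{HS}}^4\leq\|f\|_2^4/D\leq1/D.
\]
Therefore $\Theta^8\leq2/D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR} A. Bhangale, P. Harsha, S. Roy, \emph{Mixing of 3-term progressions in quasirandom groups}, Proceedings of ITCS 2022.

\bibitem{BKLM} A. Bhangale, S. Khot, Y. P. Liu, D. Minzer, \emph{A counting lemma for somewhat restricted 3-APs}, arXiv:2608.17365.

\bibitem{BtD} T. Br\"ocker, T. tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{Bry} R. M. Bryant, \emph{Some infinitely based varieties of groups}, J. Austral. Math. Soc. \textbf{16} (1973), 29--32.

\bibitem{CSV} P. Candela, B. Szegedy, L. Vena, \emph{On linear configurations in subsets of compact abelian groups, and invariant measurable hypergraphs}, Ann. Comb. \textbf{20} (2016), 487--524.

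\bibitem{FL} J. Fox, L. M. Lov\'asz, \emph{A tight bound for Green's arithmetic triangle removal lemma in vector spaces}, Adv. Math. \textbf{321} (2017), 287--297.

\bibitem{FR} P. Frankl, V. R\"odl, \emph{Forbidden intersections}, Trans. Amer. Math. Soc. \textbf{300} (1987), 259--286.

\bibitem{FK} H. Furstenberg, Y. Katznelson, \emph{A density version of the Hales--Jewett theorem}, J. Anal. Math. \textbf{57} (1991), 64--119.

\bibitem{Gow} W. T. Gowers, \emph{Hypergraph regularity and the multidimensional Szemer\'edi theorem}, Ann. of Math. \textbf{166} (2007), 897--946.

\bibitem{HHM} J. H\k{a}z{\l}a, T. Holenstein, E. Mossel, \emph{Product space models of correlation: between noise stability and additive combinatorics}, Discrete Anal. 2018, Paper No. 20.

\bibitem{Kle} Ju. G. Kle\u{\i}man, \emph{On a basis of the product of varieties of groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 95--97.

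\bibitem{KSV} D. Kr\'al', O. Serra, L. Vena, \emph{On the removal lemma for linear systems over abelian groups}, European J. Combin. \textbf{34} (2013), 248--259.

\bibitem{MOS} E. Mossel, K. Oleszkiewicz, A. Sen, \emph{On reverse hypercontractivity}, Geom. Funct. Anal. \textbf{23} (2013), 1062--1097.

\bibitem{NRS} B. Nagle, V. R\"odl, M. Schacht, \emph{The counting lemma for regular $k$-uniform hypergraphs}, Random Structures Algorithms \textbf{28} (2006), 113--179.

\bibitem{Pel} S. Peluse, \emph{Mixing for three-term progressions in finite simple groups}, Math. Proc. Cambridge Philos. Soc. \textbf{165} (2018), 279--286.

\bibitem{RS} V. R\"odl, J. Skokan, \emph{Regularity lemma for $k$-uniform hypergraphs}, Random Structures Algorithms \textbf{25} (2004), 1--42.

\bibitem{Sab} L. Sabatini, \emph{Progression-free sets in class $2$ and arbitrary finite groups}, arXiv:2611.14464.

\bibitem{Sze} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

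\bibitem{Tao} T. Tao, \emph{Mixing for progressions in non-abelian groups}, Forum Math. Sigma \textbf{1} (2013), e2.

\end{thebibliography}

\end{document}
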